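\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\disc}{{\rm disc}}

\begin{document}

\title{Isogenies of cubic surfaces and surfaces with periods in $\Q(\omega)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\subsection*{Introduction.}

The periods of a complex cubic surface $S=\{F=0\}$ are those of the cubic threefold $X=\{w^{3}=F\}$. Allcock, Carlson and Toledo \cite{ACT} used them to identify the moduli space of stable cubic surfaces with a quotient of the $4$-ball. Let $\omega$ be a primitive cube root of unity. Carlson and Toledo \cite{CT} proved that the period ratios of $S$ lie in $\Q(\omega)$ exactly when the intermediate Jacobian of $X$ is isogenous to the fifth power of the Fermat elliptic curve $\mathbb{E}$. Such surfaces are dense in the moduli space. In \cite[Section 2]{CT} they ask for a purely geometric characterization of these surfaces, and say that they know none, even conjecturally.

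We give such a characterization. It rests on an explicit isogeny between cubic surfaces, analogous to Richelot's isogeny for curves of genus $2$.

Let $P=p_{1}p_{2}p_{3}$ and $Q=q_{1}q_{2}q_{3}$ be non-zero binary cubic forms, factored into linear forms. We call $(P,Q)$ \emph{admissible} if $P-Q$ has three distinct roots. The identity $\sum x_{i}p_{i}+\sum y_{j}q_{j}=0$ defines a linear space $\PP^{3}\subset\PP^{5}$, in which we consider the cubic surface
\[
S(P,Q)=\{x_{1}x_{2}x_{3}+y_{1}y_{2}y_{3}=0\}.
\]
This surface has at most nodes, and every smooth cubic surface has this form. We say that two cubic surfaces are \emph{linked} if they are isomorphic to $S(P,Q)$ and $S(P',Q')$, for admissible pairs such that the binary quartics
\[
\disc(tP-sQ)\quad\textrm{and}\quad\disc(tP'-sQ')
\]
are proportional.

The period lattice of a cubic surface has $120$ neighbours, in the sense of Kneser, at the prime $\sqrt{-3}$. Each is the period lattice of a stable cubic surface, which we call a \emph{neighbour} of the first. In the first part of the paper we find the equations of these surfaces.

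\begin{thm}\label{thm:link}
1) Two linked cubic surfaces are isomorphic or are neighbours.\\
2) Every neighbour of a smooth cubic surface $S$ is linked to $S$. It is obtained from a presentation $S\simeq S(P,Q)$ by the formulas of Proposition \ref{prop:formula}.
\end{thm}

The second part contains the answer to the question of Carlson and Toledo.

\begin{thm}\label{thm:main}
A smooth cubic surface $S$ has its period ratios in $\Q(\omega)$ if and only if there is a sequence of cubic surfaces $S=S_{0},S_{1},\dots,S_{m}$, each linked to the next, such that
\[
S_{m}=\{x_{4}^{3}=f(x_{1},x_{2},x_{3})\},
\]
where $\{f=0\}$ is a smooth plane cubic isogenous to $\mathbb{E}$.
\end{thm}

All these surfaces are therefore produced from the classical singular moduli of $\Q(\omega)$ by repeating one algebraic operation. The proof gives no bound on $m$. We also describe geometrically the special divisor $Z(3)$ of Kudla and Rapoport \cite{KR}: its smooth members are the surfaces $S(P,Q)$ such that the pencil spanned by $P$ and $Q$ contains a cube (Theorem \ref{thm:Z3}).

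The closest earlier result that we know is the isogeny formula of Koike and Shiga \cite{KS} for Picard curves, which concerns a $2$-dimensional ball. The periods of the Fermat and Clebsch surfaces are computed in \cite{ACT}, and Roulleau \cite{R2} studies the period lattice of the Fermat threefold by means of the reflection group $G(3,3,5)$. The relation between pairs of binary cubics and $3$-torsion points on elliptic curves appears in \cite{BH}. Our isogeny comes from non-conjugate subgroups of $G(3,3,3)$, by a variant of Sunada's method \cite{Su}.

\section{Preliminaries on cubic surfaces.}

\subsection{Periods.}

Let $\E=\Z[\omega]$, $K=\Q(\omega)$ and $\theta=\omega-\bar{\omega}=\sqrt{-3}$. Let $\Lambda$ be $\E^{5}$ with the Hermitian form $h=-|z_{0}|^{2}+|z_{1}|^{2}+\dots+|z_{4}|^{2}$. Every unimodular $\E$-lattice of signature $(4,1)$ is isometric to $\Lambda$ \cite[(2.7)]{ACT}. A \emph{root} is a vector of norm $1$.

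Let $\mathbb{B}$ be the ball of negative lines in $\Lambda\otimes_{\E}\C$. The space $M=U(\Lambda)\backslash\mathbb{B}$ classifies the pairs $(L,\ell)$, where $L\simeq\Lambda$ and $\ell$ is a negative line in $L\otimes_{\E}\C$. For a smooth cubic surface, $L=H^{3}(X,\Z)$ is such a lattice: the action of $\omega$ comes from $\sigma:w\mapsto\omega w$, the form $h$ from the cup product and the line $\ell$ from the Hodge structure.

\begin{thm}\label{thm:ACT}
(\cite{ACT}, Theorem 3.17 and Section 5). a) This construction extends to an isomorphism between the moduli space of cubic surfaces with at most nodes and $M$. The number of nodes is the number of roots of $L$ orthogonal to $\ell$, counted up to units.\\
b) Consider a one-parameter degeneration, with smooth total space, of smooth cubic surfaces to a surface with one node. Its monodromy on $L$ is $x\mapsto x-(1-\zeta)h(x,r)r$, where $r$ is a root and $\zeta$ is a primitive sixth root of unity.
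\end{thm}

We call the roots orthogonal to $\ell$ the \emph{nodal roots}. Since $\ell^{\perp}$ is positive definite, two of them are proportional or orthogonal.

\subsection{Neighbours.}

Two unimodular lattices $L,L'$ in the same Hermitian space are \emph{neighbours} if $L\cap L'$ has index $3$ in both (compare \cite{Kn}). For $e\in L\setminus\theta L$ with $h(e,e)\in3\Z$, put
\[
L_{e}=\{x\in L:\ h(x,e)\in\theta\E\},\qquad L[e]=L_{e}+\E\,\theta^{-1}e.
\]
The lattice $L[e]$ is integral and contains $L_{e}$ with index $3$, so it is a neighbour of $L$. Conversely, if $L'$ is a neighbour of $L$ and $e\in\theta L'\setminus\theta L$, then $L\cap L'=L_{e}$ and $L'=L[e]$.

\begin{lem}\label{lem:120}
The lattice $\Lambda$ has $120$ neighbours, and $U(\Lambda)$ permutes them transitively.
\end{lem}

\begin{proof}
The quadratic space $\Lambda/\theta\Lambda=\F_{3}^{5}$ has $40$ isotropic lines. The group $U(\Lambda)$ maps onto its orthogonal group \cite[Lemma 4.5]{ACT}, hence permutes these lines transitively.

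Fix $e$ as above. The dual of $\Lambda_{e}$ is $\Lambda+\E\theta^{-1}e$, and its quotient by $\Lambda_{e}$ is $\F_{3}^{2}$. The four lines of this quotient give $\Lambda$ and three neighbours. As the roots span $\Lambda/\theta\Lambda$, there is a root $r\notin\Lambda_{e}$. The reflection $x\mapsto x+(\omega-1)h(x,r)r$ preserves $\Lambda_{e}$ and acts on $\F_{3}^{2}$ by a non-trivial transvection. It thus permutes the three neighbours cyclically.
\end{proof}

If $L$ and $L'$ are neighbours, we say that the surfaces corresponding to $(L,\ell)$ and $(L',\ell)$ are neighbours. Let $\mathcal{H}\subset M\times M$ be the set of these pairs. By Lemma \ref{lem:120}, it is the image of $(U(\Lambda)\cap U(\Lambda'))\backslash\mathbb{B}$ for a single neighbour $\Lambda'$. This quotient is finite over $M$, so $\mathcal{H}$ is a closed irreducible analytic set of dimension $4$. We denote the diagonal of $M\times M$ by $\Delta$.

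\subsection{Cayley--Salmon equations.}

We write $N(x)=x_{1}x_{2}x_{3}$, and $u=(u_{1},u_{2})$ for the variables of binary forms. Up to isomorphism, $S(P,Q)$ depends only on the $GL_{2}$-orbit of $(P,Q)$. A smoothness criterion for these equations is given in \cite{EJ}; we also need the type of the singularities.

\begin{lem}\label{lem:CS}
a) If $(P,Q)$ is admissible, then $S(P,Q)$ has at most nodes. It is smooth if and only if $P$ and $Q$ are coprime.\\
b) Suppose that $P,Q$ are coprime and that $P-Q$ has a double and a simple root. Then $S(P,Q)$ has exactly one singular point. It is a node, and $N(y)\neq0$ there.\\
c) Every smooth cubic surface has an equation $N(x)+N(y)=0$ with linear forms $x_{i},y_{j}$, and every such equation comes from an admissible pair.
\end{lem}

\begin{proof}
A point $(x,y)$ of $S(P,Q)$ is singular if and only if there is $u\in\C^{2}$ with $x_{j}x_{k}=p_{i}(u)$ and $y_{j}y_{k}=q_{i}(u)$ whenever $\{i,j,k\}=\{1,2,3\}$. Put $\nu=N(x)=-N(y)$, so that $\nu^{2}=P(u)=Q(u)$.

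Suppose first that $\nu=0$. If $u\neq0$, then two of the $p_{i}$ and two of the $q_{j}$ vanish at $u$, which is excluded in a) and b). If $u=0$, then exactly one $x_{i}$ and one $y_{j}$ are non-zero, and $p_{i},q_{j}$ are proportional. Conversely, proportional factors give such a singular point.

We may assume $p_{1}=q_{1}$. Let $u^{0}$ be the root of this form, and let $a_{i}=p_{i}(u^{0})$, $b_{j}=q_{j}(u^{0})$. The tangent cone is the restriction of $x_{2}x_{3}-y_{2}y_{3}$ to $a_{2}x_{2}+a_{3}x_{3}+b_{2}y_{2}+b_{3}y_{3}=0$. It is non-degenerate when $a_{2}a_{3}\neq b_{2}b_{3}$, that is, when $u^{0}$ is a simple root of $P-Q$.

Suppose now that $\nu\neq0$. Then $x_{i}=\nu/p_{i}(u)$ and $y_{j}=-\nu/q_{j}(u)$, and the linear equations say that $dP/P=dQ/Q$ at $u$. These singular points thus correspond to the multiple roots of $P-Q$ at which $P\neq0$. This proves a).

For b), take $u=(1,0)$ and write $p_{i}/p_{i}(u)=u_{1}+A_{i}u_{2}$, $q_{j}/q_{j}(u)=u_{1}+B_{j}u_{2}$. In the coordinates $a_{i}=dx_{i}/x_{i}$, $b_{j}=dy_{j}/y_{j}$, the Hessian of $\log(-N(x)/N(y))$ is proportional to $\sum a_{i}^{2}-\sum b_{j}^{2}$. For this form, our space $\C^{4}$ is the orthogonal of the vectors $\mathbf{1}=(1,\dots,1)$ and $(A,B)$. The vector $\mathbf{1}$ is isotropic and orthogonal to $(A,B)$. The vector $(A,B)$ is not isotropic, because $\log(P/Q)$ vanishes to order exactly $2$. The radical of the Hessian on $\C^{4}$ is therefore $\C\mathbf{1}$, and the point is a node.

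In c), the existence of the equation is classical (see \cite{HLV}). The six forms span a space of dimension $4$, since the surface is not a cone. The two relations between them define the $p_{i}$ and $q_{j}$. None of these is zero, for otherwise a coordinate point would be singular. The discussion above then shows that $P,Q$ are coprime and that $P-Q$ has no multiple root.
\end{proof}

\section{Linked cubic surfaces.}

\subsection{Pairs with the same discriminant.}

After a change of variables, an admissible pair satisfies $P-Q=R$, where $R=u_{1}^{3}+u_{2}^{3}$. We put $S_{Q}=S(Q+R,Q)$ and write
\[
Q=\tau R+\alpha u_{1}^{3}+3\beta u_{1}^{2}u_{2}+3\gamma u_{1}u_{2}^{2}-\alpha u_{2}^{3}.
\]
Let $D_{Q}(t)$ be the monic quartic proportional to $\disc(Q+tR)$. The condition for a link becomes $D_{Q}=D_{Q'}$.

Put $m=\beta\gamma$ and $d=\beta^{3}-\gamma^{3}$, and choose $\lambda$ such that
\begin{equation}\label{eq:d}
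d=\tfrac{8}{27}(\alpha^{3}-\lambda^{3})+2\alpha m.
\end{equation}
The product of the values of $Q$ at the three points $(-\omega^{i},1)$ is $-8\lambda^{3}$. Hence $S_{Q}$ is smooth if and only if $\lambda\neq0$.

\begin{prop}\label{prop:formula}
Define
\[
\alpha'=\frac{\alpha+2\lambda}{\theta},\quad\lambda'=\frac{\alpha-\lambda}{\theta},\quad m'=m+\frac{\alpha^{2}-\alpha'^{2}}{3},\quad d'=\tfrac{8}{27}(\alpha'^{3}-\lambda'^{3})+2\alpha'm'.
\]
There exist $\beta',\gamma'$ such that
\[
\beta'\gamma'=m',\qquad\beta'^{3}-\gamma'^{3}=d',\qquad\beta'^{3}+\gamma'^{3}=\beta^{3}+\gamma^{3}.
\]
The form $Q'$ with coordinates $(\tau,\alpha',\beta',\gamma')$ satisfies $D_{Q'}=D_{Q}$, and is unique up to the substitutions $u_{1}\mapsto\omega^{i}u_{1}$. Moreover, $Q\mapsto D_{Q}$ is a finite map $\C^{4}\rightarrow\C^{4}$.
\end{prop}

\begin{proof}
We have $D_{Q}(t-\tau)=t^{4}-2k_{2}t^{2}+4k_{3}t+k_{4}$, where
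\[
k_{2}=\alpha^{2}+3m,\qquad k_{3}=\beta^{3}+\gamma^{3},\qquad k_{4}=\alpha^{4}+6m\alpha^{2}-4\alpha d-3m^{2},
\]
and $k_{3}^{2}=d^{2}+4m^{3}$. Let $g_{4}=\alpha(\alpha^{3}+8\lambda^{3})$ and $g_{6}=\alpha^{6}-20\alpha^{3}\lambda^{3}-8\lambda^{6}$. Substituting (\ref{eq:d}) and $m=(k_{2}-\alpha^{2})/3$, we get
\begin{equation}\label{eq:inv}
k_{4}=-\tfrac{1}{3}k_{2}^{2}+\tfrac{4}{27}g_{4},\qquad d^{2}+4m^{3}=\tfrac{4}{27}k_{2}^{3}-\tfrac{4}{81}k_{2}g_{4}-\tfrac{8}{729}g_{6}.
\end{equation}
The tetrahedral forms $g_{4},g_{6}$ are invariant under $(\alpha,\lambda)\mapsto(\alpha',\lambda')$, and $m'$ is chosen so that $k_{2}$ is unchanged. Thus $k_{4}$ is unchanged, and $d'^{2}+4m'^{3}=k_{3}^{2}$. This last equality gives the existence of $\beta',\gamma'$, and their uniqueness up to $(\omega^{i}\beta',\omega^{-i}\gamma')$ is clear.

If $k_{2}=k_{3}=k_{4}=0$, then $g_{4}=g_{6}=0$. This forces $\alpha=\lambda=0$ and then $\beta=\gamma=0$. As the $k_{i}$ are homogeneous in $\alpha,\beta,\gamma$, the map is finite.
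\end{proof}

By (\ref{eq:inv}), the usual invariants of the quartic $D_{Q}$ are $I=\frac{16}{9}g_{4}$ and $J=\frac{128}{27}g_{6}$. Its discriminant is therefore a non-zero constant times
\begin{equation}\label{eq:disc}
g_{4}^{3}-g_{6}^{2}=64\lambda^{3}(\alpha^{3}-\lambda^{3})^{3}.
\end{equation}

\begin{example}\label{ex:Fermat}
For $Q=-u_{2}^{3}$, the surface $S_{Q}$ is the Fermat surface, and we can take $\alpha=\lambda=\frac{1}{2}$. Then $\lambda'=0$, so that $S_{Q'}$ is singular.
\end{example}

\subsection{A cover with group $G(3,3,3)$.}

In this paragraph and the next, $(P,Q)$ and $(P',Q')$ are admissible pairs whose discriminants are proportional to the same quartic $D(s,t)$. We assume that:
\begin{itemize}
\item[(i)] the sextic $stD(s,t)$ has six distinct roots;
\item[(ii)] the covers $\varphi=(P:Q)$ and $\varphi'=(P':Q')$ of $\PP^{1}$ are not isomorphic.
\end{itemize}
By (i), the forms $PQ$ and $P'Q'$ have no multiple root. The covers $\varphi,\varphi'$ have degree $3$ and are simply branched over the same four points.

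Let $G=G(3,3,3)$ be the group of monomial $3\times3$ matrices whose non-zero entries are cube roots of unity with product $1$. It has order $54$, and its centre $Z$ has order $3$. The quotient $G/Z$ is the group of maps $\xi\mapsto\pm\xi+c$ of $\F_{3}^{2}$. The nine reflections of $G$ correspond bijectively to the nine point symmetries. The preimage of the translations is the Heisenberg group of exponent $3$.

Let $U=\C^{2}\setminus\{D=0\}$. The maps $\Psi=(P,Q)$ and $\Psi'=(P',Q')$ from $\C^{2}$ to $\C^{2}$ are \'etale of degree $9$ over $U$.

\begin{lem}\label{lem:G}
There exist a Galois cover $\tilde{U}\rightarrow U$ with group $G$, a reflection $\iota$ and elements $a,b$ of order $3$, with the following properties.\\
a) The groups $H=\langle\iota,a\rangle$ and $H'=\langle\iota,b\rangle$ are isomorphic to $\mathfrak{S}_{3}$, and the commutator of $a$ and $b$ generates $Z$.\\
b) We have $\tilde{U}/H=\Psi^{-1}(U)$ and $\tilde{U}/H'=\Psi'^{-1}(U)$. A generator $z$ of $Z$ acts on both by $u\mapsto\omega u$.
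\end{lem}

\begin{proof}
The group $\pi_{1}(U)$ is generated by four meridians $\gamma_{1},\dots,\gamma_{4}$, subject only to the centrality of $c=\gamma_{1}\gamma_{2}\gamma_{3}\gamma_{4}$. The element $c$ is a loop in a line through the origin.

Number the sheets of $\varphi$ by $\F_{3}$, so that $\gamma_{i}$ acts as the symmetry with centre $a_{i}$, with $a_{1}=0$. Define $a_{i}'$ in the same way for $\varphi'$. Neither $(a_{i})$ nor $(a_{i}')$ is constant, and by (ii) they are not proportional. The points $(a_{i},a_{i}')$ thus span $\F_{3}^{2}$. The four symmetries with these centres generate $G/Z$, and their product is trivial.

Sending $\gamma_{i}$ to the corresponding reflection defines a homomorphism $\rho:\pi_{1}(U)\rightarrow G$. It is onto, because $Z$ is the commutator subgroup of the Heisenberg group. Let $\tilde{U}$ be the associated cover and let $\iota=\rho(\gamma_{1})$. Let $a$ and $b$ be the products of $\iota$ with the reflections of centres $(0,1)$ and $(1,0)$. Then a) holds.

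The group $HZ$ is the stabilizer of the line $\{0\}\times\F_{3}$. Hence $\tilde{U}/HZ$ is the pull-back of $\varphi$ to $U$, namely $\Psi^{-1}(U)/\mu_{3}$. Since the $\rho(\gamma_{i})$ have order $2$, the connected cyclic triple cover $\tilde{U}/H\rightarrow\tilde{U}/HZ$ extends to an \'etale cover of $(\C^{2}\setminus0)/\mu_{3}$. This extension must be $\C^{2}\setminus0$. The same argument applies to $H'$. Finally, the monodromy along $c$ multiplies $u$ by the same primitive cube root of unity for $\Psi$ and for $\Psi'$. We take $z=\rho(c)^{\pm1}$.
\end{proof}

\subsection{Construction of the isogeny.}

Let $X,X'$ be the cubic threefolds of $S(P,Q)$ and $S(P',Q')$, and let $L,L'$ be their lattices.

\begin{prop}\label{prop:iso}
There is a $K$-linear isometry of Hodge structures $L\otimes\Q\simeq L'\otimes\Q$ under which $\theta L\subset L'$ and $\theta L'\subset L$.
\end{prop}

To prove it, we realize $L$ in the cohomology of a fivefold. Let $V$ be the smooth locus of the cubic $\{N(x)+N(y)=w^{3}\}\subset\PP^{6}$. It is the complement of nine coordinate lines, and $X$ is a linear section of $V$ of codimension $2$. The blow-up of $V$ along $X$ is
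\[
Y=\Big\{((x:y:w),[u])\in V\times\PP^{1}:\ \sum x_{i}p_{i}(u)+\sum y_{j}q_{j}(u)=0\Big\}.
\]
Let $Y^{\circ}$ be the open set where $P(u)Q(u)\neq0$. Choose a smooth projective compactification $\hat{V}$ of $V$, and let $\hat{Y}$ be its blow-up along $X$. There is an orthogonal decomposition
\begin{equation}\label{eq:blow}
H^{5}(\hat{Y},\Z)=H^{5}(\hat{V},\Z)\oplus L,
\end{equation}
and on $L$ the cup product is the opposite of that of $X$. We denote the weight filtration by $W$.

\begin{lem}\label{lem:weight}
Restriction to $Y^{\circ}$ kills $H^{5}(\hat{V},\Q)$ and maps $L\otimes\Q$ isomorphically onto $W_{5}H^{5}(Y^{\circ},\Q)$.
\end{lem}

\begin{proof}
By Poincar\'e duality and the exact sequence of $Y^{\circ}\subset Y$, it suffices to prove that ${\rm Gr}_{5}^{W}H_{c}^{5}$ vanishes for $V$ and for $Y\setminus Y^{\circ}$. This vanishing can be checked on the strata of a stratification. It holds in dimension at most $2$, and for products of open subsets of $\mathbb{A}^{1}$. It holds for smooth rational threefolds, since their $W_{1}H^{1}$ is zero.

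Stratify $V$ by the vanishing of the coordinates. The open stratum is $(\mathbb{A}^{1}\setminus\{0,1\})\times\mathbb{G}_{m}^{4}$, and the others are tori.

The variety $Y\setminus Y^{\circ}$ consists of six fibres. Consider the fibre over $p_{1}(u)=0$, where the five other linear forms are non-zero. On the locus $x_{2}x_{3}\neq0$ we can solve for $x_{1}$, and this locus is $\mathbb{G}_{m}\times\mathbb{A}^{3}$. The rest is open in the union of two cones over the rational surface $N(y)=w^{3}$. The other fibres are treated in the same way.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:iso}]
Let $B=\{(1,t):t\neq0\}\subset\C^{2}$, and let $\tilde{C}\rightarrow B$ be the smooth ramified $G$-cover induced by $\tilde{U}$. By Lemma \ref{lem:G}, the quotient $\tilde{C}/H$ is the curve $C=\{P(u)=1,\,Q(u)\neq0\}$. Let $\mathcal{F}\subset\PP^{6}\times B$ be defined, off the nine lines, by
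\[
\sum\xi_{i}+\sum\eta_{j}=0,\qquad N(\xi)+t^{-1}N(\eta)=w^{3}.
\]
This family does not depend on $(P,Q)$. The formulas $x_{i}=\xi_{i}/p_{i}(u)$, $y_{j}=\eta_{j}/q_{j}(u)$ identify $Y^{\circ}$ with the quotient of $\mathcal{F}\times_{B}C$ by $(w,u)\mapsto(\omega^{-1}w,\omega u)$. The group $G$ acts on
\[
\tilde{Y}=(\mathcal{F}\times_{B}\tilde{C})/\langle(\sigma^{-1},z)\rangle,
\]
and we obtain $\tilde{Y}/H=Y^{\circ}$ and $\tilde{Y}/H'=Y'^{\circ}$. The element $z$ induces $\sigma$ on both quotients. By Lemma \ref{lem:weight}, the spaces $L\otimes\Q$ and $L'\otimes\Q$ are the invariants of $H$ and of $H'$ in $W_{5}H^{5}(\tilde{Y},\Q)$. On them $1+z+z^{2}=0$.

The variety $\tilde{Y}/\langle\iota\rangle$ is finite of degree $3$ over $Y^{\circ}$ and over $Y'^{\circ}$. The closure of its image cycle in $\hat{Y}\times\hat{Y}'$ is an algebraic correspondence. Through (\ref{eq:blow}), this correspondence and its transpose give morphisms of integral Hodge structures
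\[
T:L\rightarrow L',\qquad T^{\dagger}:L'\rightarrow L,
\]
which are adjoint for the cup products. By Lemma \ref{lem:weight}, we may compute them after restriction to $Y^{\circ}$ and $Y'^{\circ}$, where they are given by transfer:
\[
T=1+b+b^{2},\qquad T^{\dagger}=1+a+a^{2}.
\]
They commute with $z$, so they are $\E$-linear. For $x\in L$ we have $ax=x$, and therefore
\[
T^{\dagger}Tx=\sum_{i,j}a^{i}b^{j}x=\sum_{j}b^{j}\sum_{i}z^{\pm ij}x=3x.
\]
Thus $\theta^{-1}T$ is an isometry. If we use it to identify the two spaces, then $T=\theta$ and $T^{\dagger}=-\theta$, which gives the two inclusions.
\end{proof}

\begin{lem}\label{lem:index}
Under the assumptions (i) and (ii), the pair $(S(P,Q),S(P',Q'))$ lies in $\Delta\cup\mathcal{H}$.
\end{lem}

\begin{proof}
We apply the construction to $(P,\varepsilon Q)$ and $(P',\varepsilon Q')$, for $\varepsilon$ outside a finite set. After enlarging this set, the correspondences form a flat family, and $T$ is a morphism of local systems. As $\Delta\cup\mathcal{H}$ is closed, it suffices to treat these values of $\varepsilon$.

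The surface $S(P,\varepsilon Q)$ is $\{N(x)+\varepsilon^{-1}N(y)=0\}$ in a fixed $\PP^{3}$. Choose $\varepsilon_{0}$ such that $P-\varepsilon_{0}Q$ has a double root. By Lemma \ref{lem:CS} b), the fibre at $\varepsilon_{0}$ has one node and the total space is smooth there. The local monodromy is thus as in Theorem \ref{thm:ACT} b), for some root $r\in L$, and it preserves $L'$.

Since $1-\zeta$ is a unit, $h(x,r)r$ belongs to $L'$ for every $x\in L'$. Hence $|h(x,r)|^{2}$ is an integer. As $h(x,r)\in\theta^{-1}\E$, this implies $h(x,r)\in\E$.

The image of $\theta L'$ in $L/\theta L$ is therefore a totally isotropic subspace of $r^{\perp}$. The space $r^{\perp}$ has dimension $4$ and discriminant $-1$, which is not a square in $\F_{3}$. It contains no totally isotropic plane. Our subspace, which is isomorphic to $L'/(L\cap L')$, has order $1$ or $3$. Since $L$ and $L'$ have the same covolume, they are equal or are neighbours.
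\end{proof}

\subsection{Proof of Theorem \ref{thm:link}.}

The map $Q\mapsto D_{Q}$ is finite between smooth varieties of the same dimension, hence flat. Every component of $\{(Q,Q'):D_{Q}=D_{Q'}\}$ thus dominates the space of monic quartics, and its general point satisfies (i). If (ii) fails at such a point, the two pairs are in the same $GL_{2}$-orbit and the surfaces are isomorphic. Otherwise Lemma \ref{lem:index} applies. As $\Delta\cup\mathcal{H}$ is closed, we obtain 1).

Let $\mathcal{Q}$ be the irreducible variety of the $(Q,\lambda)$ satisfying (\ref{eq:d}), with $(\alpha,\beta,\gamma)\neq0$. On it $(\alpha',\beta',\gamma')\neq0$ as well. Proposition \ref{prop:formula} therefore defines a holomorphic map
\[
\Phi:\mathcal{Q}\rightarrow\Delta\cup\mathcal{H},\qquad(Q,\lambda)\mapsto(S_{Q},S_{Q'}).
\]
By Example \ref{ex:Fermat} its image is not contained in $\Delta$, so it is contained in $\mathcal{H}$.

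Let $M_{0}\subset M$ be the locus of smooth surfaces, and let $\mathcal{Q}_{0}$, $\mathcal{H}_{0}$ be its preimages under the first projection. By Lemma \ref{lem:CS} c), the map $\mathcal{Q}_{0}\rightarrow M_{0}$ is onto. We claim that it is proper.

Let $F_{n}\rightarrow F$ be equations of smooth surfaces, each $F_{n}$ being written as a sum of two products of linear forms. These forms define six distinct tritangent planes. The $45$ tritangent planes vary continuously, so along a subsequence the six planes converge to six distinct tritangent planes of $F$. The two products then converge to such a decomposition of $F$. In suitable bases, the pairs $(P_{n},Q_{n})$ converge to a pair which is admissible by Lemma \ref{lem:CS} c). Since the stabilizer of $R$ in $GL_{2}$ is finite, the corresponding points of $\mathcal{Q}_{0}$ have a convergent subsequence. This proves the claim.

It follows that $\Phi(\mathcal{Q}_{0})$ is a closed analytic subset of dimension $4$ of the irreducible space $\mathcal{H}_{0}$. Hence $\Phi(\mathcal{Q}_{0})=\mathcal{H}_{0}$, which is 2). \qed

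\section{Cubic surfaces with special periods.}

\subsection{The divisor $Z(3)$.}

For $t\geq1$, let $Z(t)\subset M$ be the set of pairs $(L,\ell)$ such that $L$ has a vector of norm $t$ orthogonal to $\ell$. It is the image of the special divisor of \cite[Section 4]{KR}. The divisor $Z(1)$ is the locus of nodal surfaces.

\begin{thm}\label{thm:Z3}
A smooth cubic surface belongs to $Z(3)$ if and only if it is isomorphic to a surface $S(P,Q)$ such that the pencil spanned by $P$ and $Q$ contains the cube of a linear form.
\end{thm}

\begin{proof}
Let $(L,\ell)$ correspond to a smooth surface $S$. If $e\in L$ has norm $3$ and is orthogonal to $\ell$, then $e\notin\theta L$, and $\theta^{-1}e$ is a nodal root of $L[e]$. Conversely, if $r$ is a nodal root of a neighbour, then $\theta r\in L$ has norm $3$. By Theorem \ref{thm:link}, $S$ thus belongs to $Z(3)$ if and only if it is linked to a singular surface.

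For coprime $P,Q$, the pencil contains a cube if and only if its discriminant has a multiple root. If $D_{Q}=D_{Q'}$ and $S_{Q'}$ is singular, then $D_{Q}$ has a multiple root, by (\ref{eq:disc}) applied to $Q'$. Conversely, suppose that $S_{Q}$ is smooth and that $D_{Q}$ has a multiple root. By (\ref{eq:disc}) we can choose $\lambda=\alpha$. Then $\lambda'=0$, and $S_{Q'}$ is singular.
\end{proof}

\subsection{Surfaces with three nodes.}

\begin{lem}\label{lem:three}
A cubic surface whose singularities are exactly three nodes is linked to a smooth surface of the form $\{x_{4}^{3}=f(x_{1},x_{2},x_{3})\}$.
\end{lem}

\begin{proof}
The nodes are not collinear. We place them at the coordinate points of the plane $x_{4}=0$. After adding multiples of $x_{4}$ to the other coordinates and rescaling, the equation becomes
\begin{equation}\label{eq:3A1}
x_{1}x_{2}x_{3}+x_{4}^{2}(x_{1}+x_{2}+x_{3})+\kappa x_{4}^{3}=0.
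\end{equation}
We have $\kappa^{2}\neq-4$, since there is no fourth node. Choose $a$ with $(4+\kappa^{2})a(1-a)=1$. The admissible pairs
\[
(au_{1}^{2}u_{2},\ u_{1}u_{2}(u_{1}+u_{2}))\qquad\textrm{and}\qquad(au_{1}^{3},\ u_{1}^{3}+u_{2}^{3})
\]
both have discriminant proportional to $s^{2}(at-s)^{2}$.

The first pair gives the surface $x_{1}x_{2}x_{3}+x_{4}(x_{1}+x_{2}+x_{4})(ax_{3}+x_{4})=0$. Replacing $x_{1},x_{2}$ by $x_{1}-ax_{4},x_{2}-ax_{4}$, we get
\[
x_{1}x_{2}x_{3}+x_{4}^{2}(x_{1}+x_{2}+a(1-a)x_{3})+(1-2a)x_{4}^{3}=0.
\]
This is (\ref{eq:3A1}) up to scaling, because $(1-2a)^{2}=\kappa^{2}a(1-a)$. The second pair is coprime, and gives the smooth surface $x_{4}^{3}=(x_{1}+x_{2}+ax_{3})^{3}-27x_{1}x_{2}x_{3}$.
\end{proof}

\subsection{Surfaces with periods in $\Q(\omega)$.}

The period ratios of $(L,\ell)$ lie in $K$ if and only if $\ell$ is spanned by a vector of $L\otimes\Q$. By Theorem \ref{thm:link}, links preserve this property.

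For a smooth surface $\{x_{4}^{3}=f\}$, with $E=\{f=0\}$, the intermediate Jacobian of $X$ is isogenous to $\mathbb{E}^{3}\times E^{2}$ (\cite{R1}; see also \cite[Section 2]{R2}). By \cite[Theorem 1]{CT}, recalled in the introduction, this surface has its period ratios in $K$ if and only if $E$ is isogenous to $\mathbb{E}$. In view of Lemma \ref{lem:three}, Theorem \ref{thm:main} is a consequence of the following statement.

\begin{prop}\label{prop:chain}
A smooth cubic surface with period ratios in $K$ can be joined by a sequence of links to a surface with exactly three nodes.
\end{prop}

We work with unimodular lattices in the space $L\otimes\Q$, keeping the line $\ell=\C v$ fixed. We call a lattice \emph{smooth} if it has no nodal root. By Theorem \ref{thm:link}, two neighbours give linked surfaces as soon as one of them is smooth. We first find a path of neighbours which ends at three nodal roots. We then modify it so that each step has a smooth end.

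\subsubsection{A path of neighbours.}

\begin{lem}\label{lem:down}
Let $v$ be primitive in $L$, and let $\xi\in L$ satisfy $h(\xi,\xi)\in3\Z$ and $h(\xi,v)\notin\theta\E$. Then $\theta v$ is primitive in $L[\xi]$. The nodal roots of $L[\xi]$ are the nodal roots $r$ of $L$ such that $h(\xi,r)\in\theta\E$.
\end{lem}

\begin{proof}
We have $\theta v\in L_{\xi}$, while $v\notin L[\xi]$ because $h(\theta^{-1}\xi,v)\notin\E$. Away from $3$ the two lattices agree. If $x+c\theta^{-1}\xi$ is orthogonal to $v$, with $x\in L_{\xi}$ and $c\in\E$, then $\theta$ divides $c$. Thus $L[\xi]\cap v^{\perp}=L_{\xi}\cap v^{\perp}$.
\end{proof}

Such a $\xi$ exists, since isotropic vectors span $L/\theta L$. After one link, we may therefore assume that $L$ is smooth, that $v$ is primitive in $L$, and that
\[
n=-h(v,v)\ \textrm{ is divisible by }3.
\]
We consider the graph whose vertices are the unimodular lattices which contain $v$ as a primitive vector and agree with $L$ away from $3$. Two vertices $L_{1},L_{2}$ are joined by an edge if they are neighbours and $h(L_{1}\cap L_{2},v)\not\subset\theta\E$. A vertex has at most three nodal roots up to units, since four would force $n=1$.

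Let $\mathbf{G}=SU(v^{\perp})$, an algebraic group over $\Q$. The group $\mathbf{G}(\Q_{3})$ is not compact, because Hermitian spaces of dimension at least $3$ over a $p$-adic field are isotropic. We use three classical results.
\begin{itemize}
\item Unimodular Hermitian lattices over $\E\otimes\Z_{p}$ are classified by rank and determinant \cite{Ja}.
\item The group $\mathbf{G}(\Q_{3})\mathbf{G}(\Q)$ is dense in the group of finite adelic points of $\mathbf{G}$ (strong approximation, \cite[Theorem 7.12]{PR}).
\item Every proper open subgroup of $\mathbf{G}(\Q_{3})$ is compact (Tits' theorem \cite{Pr}, together with \cite[Theorem 7.6]{PR}).
\end{itemize}

\begin{lem}\label{lem:path}
The connected component of $L$ contains a lattice with three orthogonal nodal roots.
\end{lem}

\begin{proof}
Let $L^{*}$ be the orthogonal sum of the standard lattice $\E^{3}$ and of a plane with basis $v^{*},f^{*}$ and Gram matrix
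\begin{equation}\label{eq:gram}
\begin{pmatrix}-n&1\\ 1&0\end{pmatrix}.
\end{equation}
The spaces $v^{\perp}$ and $v^{*\perp}$ have the same signature and determinant, so they are isometric. We may thus assume that $L^{*}\subset L\otimes\Q$ and $v^{*}=v$.

If $p\nmid n$, then $v$ spans an orthogonal summand of $L_{p}=L\otimes\Z_{p}$ and of $L_{p}^{*}$. If $p\mid n$, choose $f\in L$ with $h(v,f)=1$. The trace $\E\rightarrow\Z$ is onto, so by Hensel's lemma some vector $f+cv$ of $L_{p}$ is isotropic. After rescaling it by a unit, we obtain an orthogonal summand of $L_{p}$ with first basis vector $v$ and Gram matrix (\ref{eq:gram}). In both cases the complements are unimodular, of the same rank and determinant. Hence $L=gL^{*}$ for a finite adelic point $g$ of $U(v^{\perp})$.

As $\E$ is principal, there is $\delta\in K$ of norm $1$ such that $\delta^{-1}\det g_{p}$ is a unit for all $p$. Let $r$ be a nodal root of $L^{*}$. Composing $g_{p}$ with a reflection in $r$ which preserves $L_{p}^{*}$, we arrange that $\det g_{p}=\delta$. Replacing $L^{*}$ by its image under the reflection in $r$ of determinant $\delta$, we arrange that $\det g=1$. By strong approximation, $\gamma L^{*}=g_{3}L$ for some $\gamma\in\mathbf{G}(\Q)$ and $g_{3}\in\mathbf{G}(\Q_{3})$. The lattice $g_{3}L$ has three orthogonal nodal roots.

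The group $\mathbf{G}(\Q_{3})$ acts on the graph. It remains to show that the stabilizer $\Sigma$ of the component of $L$ is the whole group. It is open, since it contains the stabilizer of $L$. Write $L\otimes\Z_{3}=\Pi\oplus A$, where $\Pi$ is the plane above and $A$ has rank $3$.

Any other unimodular lattice $A'$ in $A\otimes\Q$ is joined to $A$ by a chain of neighbours. Indeed, if $e\in(A\cap\theta A')\setminus\theta A$, then $A[e]\cap A'$ strictly contains $A\cap A'$. Adding $\Pi$ to such a chain gives a path in our graph. Thus $\Sigma$ contains the non-compact group $SU(A\otimes\Q)$, and $\Sigma=\mathbf{G}(\Q_{3})$.
\end{proof}

\subsubsection{Passing through smooth surfaces.}

\begin{lem}\label{lem:detour}
Let $L_{1},L_{2}$ be joined by an edge, and suppose that $L_{1}$ has at most two nodal roots up to units. Then $L_{1}$ and $L_{2}$ have smooth neighbours $L_{1}'$ and $L_{2}'$ which are equal or are neighbours of each other.
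\end{lem}

\begin{proof}
We first work in $L_{2}/\theta L_{2}$, where $v$ is a non-zero isotropic vector. The space $v^{\perp}/v$ has dimension $3$ and discriminant $1$. The nodal roots of $L_{2}$ can therefore be completed to an orthonormal triple $r_{1},r_{2},r_{3}$ in $v^{\perp}$. The orthogonal of this triple has a basis $v,f$, with $f$ isotropic and $h(v,f)=1$.

Write $L_{1}\cap L_{2}=(L_{2})_{e}$. The class of $e$ is isotropic and orthogonal to $v$. By the definition of an edge, it is not proportional to $v$. After changing the signs of the $r_{i}$, it is thus equal to $r_{1}+r_{2}+r_{3}+cv$ for some $c\in\F_{3}$. Choose signs $\epsilon_{i}=\pm1$ with $\epsilon_{1}+\epsilon_{2}+\epsilon_{3}+c=0$ in $\F_{3}$, and let $\xi\in L_{2}$ lift $f+\sum\epsilon_{i}r_{i}$. Then $\xi\in L_{1}\cap L_{2}$ and $h(\xi,\xi)\in3\Z$. Modulo $\theta$, the vector $\xi$ is orthogonal neither to $v$ nor to any nodal root of $L_{2}$.

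Let $e'\in\theta L_{2}\setminus\theta L_{1}$. These properties persist when we replace $\xi$ by $\xi+ke'$, with $k\in\{0,1,2\}$. If $r$ is a nodal root of $L_{1}$ which is not in $L_{2}$, then $h(e',r)\notin\theta\E$. So $h(\xi+ke',r)\in\theta\E$ for exactly one value of $k$. At most two values are excluded in this way, and we choose a remaining one.

By Lemma \ref{lem:down}, the lattices $L_{i}'=L_{i}[\xi]$ are then smooth. Both contain $(L_{1})_{\xi}\cap(L_{2})_{\xi}+\E\theta^{-1}\xi$ with index at most $3$.
\end{proof}

Take a path given by Lemma \ref{lem:path}, and stop it at the first lattice with three orthogonal nodal roots. Lemma \ref{lem:detour} applies to each edge $(L_{1},L_{2})$ of this path, and we replace that edge by $L_{1},L_{1}',L_{2}',L_{2}$. Every step now has a smooth end, hence is a link. By Theorem \ref{thm:ACT}, the last surface has exactly three nodes. This proves Proposition \ref{prop:chain}, and with it Theorem \ref{thm:main}. \qed

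\begin{rem}
In the sequence just constructed, two consecutive surfaces are never both singular. Each step is therefore given by Proposition \ref{prop:formula}, applied to a Cayley--Salmon equation of a smooth surface.
\end{rem}

\begin{thebibliography}{99}

\bibitem{ACT} D. Allcock, J. Carlson, D. Toledo, \emph{The complex hyperbolic geometry of the moduli space of cubic surfaces}, J. Algebraic Geom. 11 (2002), 659--724.

\bibitem{BH} M. Bhargava, W. Ho, \emph{Coregular spaces and genus one curves}, Cambridge J. Math. 4 (2016), 1--119.

\bibitem{CT} J. Carlson, D. Toledo, \emph{Cubic surfaces with special periods}, Proc. Amer. Math. Soc. 141 (2013); arXiv:1104.1782.

\bibitem{EJ} A.-S. Elsenhans, J. Jahnel, \emph{Cubic surfaces with a Galois invariant pair of Steiner trihedra}, arXiv:1006.1474.

\bibitem{HLV} M. A. Hahn, S. Lamboglia, A. Vargas, \emph{A short note on Cayley--Salmon equations}, arXiv:1912.01464.

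\bibitem{Ja} R. Jacobowitz, \emph{Hermitian forms over local fields}, Amer. J. Math. 84 (1962), 441--465.

\bibitem{Kn} M. Kneser, \emph{Klassenzahlen definiter quadratischer Formen}, Arch. Math. 8 (1957), 241--250.

\bibitem{KS} K. Koike, H. Shiga, \emph{Isogeny formulas for the Picard modular form and a three terms arithmetic geometric mean}, J. Number Theory 124 (2007), 123--141.

\bibitem{KR} S. Kudla, M. Rapoport, \emph{On occult period maps}, Pacific J. Math. 260 (2012); arXiv:1203.1272.

\bibitem{PR} V. Platonov, A. Rapinchuk, \emph{Algebraic groups and number theory}, Academic Press, 1994.

\bibitem{Pr} G. Prasad, \emph{Elementary proof of a theorem of Bruhat--Tits--Rousseau and of a theorem of Tits}, Bull. Soc. Math. France 110 (1982), 197--202.

\bibitem{R1} X. Roulleau, \emph{Elliptic curve configurations on Fano surfaces}, Manuscripta Math. 129 (2009), 381--399.

\bibitem{R2} X. Roulleau, \emph{Fano surfaces with $12$ or $30$ elliptic curves}, Michigan Math. J. 60 (2011), 313--329.

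\bibitem{Su} T. Sunada, \emph{Riemannian coverings and isospectral manifolds}, Ann. of Math. 121 (1985), 169--186.

\end{thebibliography}

\end{document}
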